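\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{One Threat per Move:\\A Short Proof that Kalah is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalah is a two-player sowing game of the mancala family. Dickey and Mader recently proved that deciding the winner is $\PSPACE$-complete when the board may have any width and the stone counts are unary. We give a much shorter proof of their theorem in its full form: the stores start empty, Alice moves first, and one family of positions is hard for both capture conventions, with and without bonus turns.

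The reduction goes directly from quantified Boolean formulas to Kalah and spends one move of each player on each variable and each clause. Bob threatens a decisive capture on every turn, which forces Alice's replies. Alice is exactly one move short of rescuing all her valuable piles, and Bob gives her that move unless he keeps adding stones to one particular pit. A single scheduling lemma then handles all his other options.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In Kalah, each of two players owns a row of pits and a store. A move lifts the contents of one pit and spreads them around the board, one stone at a time. A move that ends in an empty pit of the mover's row takes the stones facing that pit. Whoever collects more stones wins.

Dickey and Mader~\cite{DM} showed that this game is $\PSPACE$-complete on boards of arbitrary width. The obstacle for any reduction is that every nonempty pit offers a legal move, and every long move leaves a trail of new nonempty pits. Much of their proof is spent on following the game after a player has left the intended line of play. We give a reduction in which this analysis is short.

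\subsection{The problem and our results}

\begin{definition}[Generalized Kalah]
\label{def:kalah}
A board of width $N$ has $N$ columns, each with one pit of Alice and one pit of Bob. These two pits are \emph{opposite}. Alice has a store at the right end, and Bob has one at the left end. The player to move takes all stones from one of their nonempty pits and \emph{sows} them one by one along a circuit. Alice's circuit runs rightward through her row, into her store, and leftward through Bob's row. Bob's runs leftward through his row, into his store, and rightward through Alice's row.

Suppose the last stone falls into an empty pit of the mover. If the opposite pit is nonempty, its stones are \emph{captured} and go to the mover's store, together with the last stone. If the opposite pit is empty, the last stone stays under the \emph{nonempty-opposite capture rule} and goes to the mover's store under the \emph{empty capture rule}.

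Turns alternate, except that the optional \emph{bonus rule} grants another move to a player whose sow ends in their own store. As soon as a row is empty, the game stops and all stones in pits go to the store of the pit's owner.
\end{definition}

The input consists of $N$, all pit and store counts in unary, and the player to move. \emph{Alice wins} the position if she can force a finish in which her store is strictly larger than Bob's.

\begin{theorem}[Dickey and Mader~\cite{DM}]
\label{thm:main}
For either capture convention, with or without the bonus rule, it is $\PSPACE$-complete to decide whether Alice wins a given unary Kalah position. A single reduction proves hardness for all four rule sets, and its positions have empty stores and Alice to move.
\end{theorem}

\paragraph{Our results.} Our contribution is a simpler proof of Theorem~\ref{thm:main}. The only result we quote is the $\PSPACE$-completeness of quantified Boolean formulas. Three changes to the construction of~\cite{DM} account for the saving.
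\begin{itemize}
\item \emph{One move per variable.} In~\cite{DM} a variable takes eight Alice moves, six targets, four timers and two guards. Here it takes one move, one target and one timer, because its value is stored by the column where a capturing move starts.
\item \emph{One pile to choose a clause.} This pile replaces the counter stages, the dummy records and the final reader gadget.
\item \emph{One test for Bob's deviations.} The strategy for true formulas in~\cite{DM} has eight ways to enter a stage and rests on several deadline lemmas and a simultaneous induction. Here Alice only watches whether Bob adds a stone to his last timer. When he does not, she saves her targets in order of urgency.
\end{itemize}
We also need no intermediate game.

\subsection{Standard Kalah and prior work}

The standard board has six pits per side, and Irving, Donkers and Uiterwijk~\cite{IDU} solved several of its openings by computer. For growing boards, the proof in~\cite{DM} is the only hardness proof we know of. It passes through an auxiliary game, Line Kalah.

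We take much from that paper and keep its vocabulary. Targets, timers, clocks, weapons, selectors and records all appear there in similar roles, as does the observation that a timer fired early protects the targets it crosses. The scoring by a strict majority with padding, the idea of Lemma~\ref{lem:collection}, and the membership argument are also theirs. We reprove everything that we use.

Three older ideas appear as well. Steering a game by threats that must be answered at once is familiar from the hardness proofs for Go~\cite{LS} and Gobang~\cite{Reisch}. Serving the earliest deadline first is Jackson's scheduling rule~\cite{Jackson}. Playing nearest to the store first resembles the winning rule of the solitaire Tchoukaillon~\cite{BL}.

\section{Proof overview}
\label{sec:overview}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  box/.style={draw,minimum height=9mm,font=\scriptsize,align=center},
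  al/.style={box,fill=blue!10},
  bo/.style={box,fill=red!10},
  lab/.style={font=\scriptsize}]
\node[lab,anchor=east] at (-0.2,1.1) {Bob};
\node[lab,anchor=east] at (-0.2,0) {Alice};
\draw[black!30] (-0.1,0.55) -- (14.3,0.55);
\node[al,minimum width=3.1cm] at (1.5,0) {targets\\$a_T,a',a_{T-1},\dots,a_0$};
\node[al,minimum width=2.2cm] at (4.35,0) {weapons\\$w_{T-1},\dots,w_n$};
\node[al,minimum width=3.2cm] at (7.25,0) {$w_i^1$, records of $x_i$, $w_i^0$\\for $i=n-1,\dots,0$};
\node[lab] at (9.2,1.1) {$0$};
\node[bo,minimum width=1.6cm] at (10.4,1.1) {timers\\$b_0,\dots,b_T$};
\node[bo,minimum width=1.7cm] at (12.2,1.1) {challenger,\\selectors};
\node[bo,minimum width=1.1cm] at (13.75,1.1) {clocks};
\draw[->] (13.75,1.6) .. controls (13,2.5) and (10,2.5) .. (9.2,1.6);
\draw[->] (12.2,1.6) .. controls (11,3.0) and (7,3.0) .. (5.6,1.6);
\draw[->] (10.4,1.6) .. controls (9,3.4) and (3,3.4) .. (1.5,1.6);
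\draw[->] (6.2,-0.5) .. controls (7,-1.1) and (9.6,-1.1) .. node[lab,below] {shot} (10.4,-0.5);
\end{tikzpicture}
\caption{The middle of the board, not to scale. Timers aim near targets, the selectors and the challenger aim near weapons, and clocks aim at column $0$. Alice shoots at the timers.}
\label{fig:layout}
\end{figure}

\paragraph{Threats.} Alice owns $T+2$ very large piles, the \emph{targets} $a_0,\dots,a_T$ and $a'$ (Figure~\ref{fig:layout}). She wins if she \emph{saves} them all by sowing them, and she loses if Bob captures one. Bob has \emph{timers} $0,\dots,T$. Each stone that he drops on a timer lengthens its reach by one column. If he feeds all timers on every turn, timer $t$ attacks $a_t$ in round $t$, and timer $T-1$ goes on to attack $a'$ in round $T$.

In round $t<T$, Alice must therefore save $a_t$ or capture timer $t$. A save fills her pits opposite the timers and prevents further captures, so that she loses to the double attack in round $T$. She has to capture in every round before $T$.

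\paragraph{Variables.} In the round of a variable, two \emph{weapons} can capture the timer. Between them lie the \emph{records} of the variable, one per occurrence, and only the left weapon adds a stone to them. If the variable is universal, Bob first removes one of the two weapons.

\paragraph{Clauses.} In the round of a clause, the timer can be captured by one weapon or by the record of a true literal. Bob can remove the weapon with his \emph{challenger}, but only once in the game. A final unit clause punishes Alice if she disturbs the records by using one without being challenged.

\paragraph{Unrestricted moves.} Saving alone fails by exactly one move, since $T+2$ targets fall due in $T+1$ rounds. If Bob ever neglects timer $T$, the deadline of $a_T$ slips and Alice has time for all the saves. Timer $T$ is the rightmost timer, so this disposes of every move from its left, including all the other timers. Firing timer $T$ itself protects every target except $a_T$. Bob's remaining moves are easy to list.

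\paragraph{Organization.} Section~\ref{sec:prelim} fixes terms and Section~\ref{sec:membership} proves membership. Section~\ref{sec:construction} builds the position, Section~\ref{sec:deadlines} proves the scheduling lemma, and Sections~\ref{sec:false} and~\ref{sec:true} give the two strategies.

\section{Preliminaries}
\label{sec:prelim}

We call a nonempty pit a \emph{pile}, and we say that a player \emph{fires} the pile that they sow. A pile of $c$ stones in column $x$ \emph{aims at} $x+c$ if it is Alice's and at $x-c$ if it is Bob's. When that column is on the board, firing the pile drops its last stone there. The sow \emph{crosses} the columns strictly in between and adds one stone to the mover's pit in each. Every stone added to a pile shifts its aim by one column, rightward for Alice and leftward for Bob.

A column is \emph{covered} if Bob's pit in it is nonempty. Our reduction uses fewer stones than columns, so a sow that leaves the mover's row never returns to it. Hence Bob captures an Alice pile exactly when its column is not covered and he fires a pile aimed at that column. The symmetric statement holds for Alice.

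The capture conventions differ only for a last stone that falls into an empty pit opposite an empty pit. All our arguments allow such a stone either to stay or to go to the store.

\section{Kalah is in PSPACE}
\label{sec:membership}

\begin{lemma}[Membership]
\label{lem:membership}
Under each rule set, a play with $M$ stones on a board of width $N$ has at most $(M+1)(NM+1)$ moves, and the unary problem is in $\PSPACE$.
\end{lemma}
\begin{proof}
At most $M$ moves add to a store. Any other move stays in the mover's row, captures nothing, and brings the sown stones closer to the mover's store. It therefore lowers the total distance of the stones in pits from their owners' stores, an integer between $0$ and $NM$. So at most $NM$ such moves occur in succession, which gives the bound. Depth-first search evaluates a game tree of this depth in polynomial space.
\end{proof}

\section{The construction}
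\label{sec:construction}

\subsection{The formula}
\label{sec:formula}

Deciding the truth of a closed prenex Boolean formula whose matrix is in conjunctive normal form is $\PSPACE$-complete~\cite{SM,GJ}. We write the formula as
\[
 \mathcal Q_0x_0\cdots\mathcal Q_{n-1}x_{n-1}\;\;
 \varphi_n\wedge\varphi_{n+1}\wedge\cdots\wedge\varphi_{T-1},
\]
so that variables and clauses are numbered by the rounds in which they will be played. We assume that no clause mentions a variable twice, that $\mathcal Q_0=\exists$, and that $\varphi_{T-1}$ is the unit clause $x_{n-1}$, whose variable occurs nowhere else. To arrange this, delete repeated literals and tautological clauses, add a fresh existential variable at each end of the prefix, and append the unit clause.

As usual, two players choose the values in the order of the prefix. The existential player can force all clauses to hold if the formula is true, and the universal player can force some clause to fail if it is false.

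\subsection{The pieces}
\label{sec:pieces}

Put $p=T+2$ and $S=6p$. We number the columns so that $0$ is the middle of the board, and name the following ones.
\begin{align*}
 a_t&=-(2n+2+t)S, & b_t&=(t+1)S && (0\le t\le T),\\
 w_i^1&=-(2i+2)S, & w_i^0&=-(2i+1)S && (0\le i<n),\\
 w_t&=-(2n+1)S-t &&&& (n\le t<T).
\end{align*}
Also put $a'=a_{T-1}-1$ and $R=-a_T$. From left to right,
\[
 a_T<a'<a_{T-1}<\dots<a_0<w_{T-1}<\dots<w_n<w_{n-1}^1<w_{n-1}^0<\dots<w_0^1<w_0^0<0,
\]
and then come $b_0<\dots<b_T$.

Table~\ref{tab:pieces} specifies piles by their columns and aims. The count of each is the distance between the two. In the row for records, $\delta=1$ if the literal is $x_i$ and $\delta=0$ if it is $\neg x_i$. The listed columns are distinct and lie in the interval $[-R,R]$, which we call the \emph{arena}. Alice's piles lie at negative columns and aim at positive ones. Bob's lie at positive columns and aim at nonpositive ones. The records of $x_i$ lie strictly between $w_i^1$ and $w_i^0$.

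\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Owner & Pile & Column & Initial aim\\
\midrule
Alice & weapons of round $i<n$, for $\epsilon\in\{0,1\}$ & $w_i^\epsilon$ & $b_i$\\
 & weapon of round $t$, for $n\le t<T$ & $w_t$ & $b_t$\\
 & record of an occurrence of $x_i$ in $\varphi_t$ & $w_i^1+t$ & $b_t-(t-i-1)-\delta$\\
\midrule
Bob & timer $t$, for $0\le t\le T$ & $b_t$ & $a_t+t$\\
 & challenger & $b_T+1$ & $-(2n+1)S-1$\\
 & selector of $w_i^\epsilon$, for universal $x_i$ & $b_T+2(n-i)+\epsilon$ & $w_i^\epsilon+i-1$\\
 & clock $j$, for $1\le j\le T$ & $b_T+2n+j$ & $0$\\
\bottomrule
\end{tabular}
\caption{All initial piles except the targets and the padding.}
\label{tab:pieces}
\end{table}

Let $M_0$ be the number of stones in these piles, and put
\[
 \Pi=M_0+4pR+1,\qquad M=M_0+(2p-1)\Pi=2p(\Pi-2R)-1.
\]
The board has the columns $-2M,\dots,2M$. Those left of the arena form \emph{Bob's home}, and those right of it form \emph{Alice's home}. Alice has $p$ \emph{targets} of $\Pi$ stones each, at $a_0,\dots,a_T$ and $a'$. Bob has one stone in each of his $(p-1)\Pi$ leftmost pits. These stones are the \emph{padding}, and they lie in his home because $R<M$. All other pits and both stores are empty, and Alice moves first.

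There are $M$ stones in all. Table~\ref{tab:pieces} has $O(T^2)$ piles of $O(T^2)$ stones each, so $M=O(T^5)$, and the position can be written in unary in polynomial time.

A pile of the initial position is \emph{original}, and keeps its name, until it is fired or captured. Every other pile in the arena is \emph{residue}. A target is \emph{pending} while it is original, and firing a pending target is a \emph{save}.

\subsection{Isolation and the score}

\begin{lemma}[Isolation]
\label{lem:isolation}
As long as Alice has fired only original piles, the following hold.
\begin{enumerate}
\item A Bob move from the arena ends in his row. A Bob move from his home changes no pit outside his home.
\item No move available to Alice reaches her store, and Bob has no stone in her home.
\item A save crosses all arena columns to the right of its target, sends at least $\Pi-2R$ stones into Alice's home, and does not change Bob's row.
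\end{enumerate}
\end{lemma}
\begin{proof}
No pile exceeds $M$ stones. So a Bob sow from the arena ends to the right of $-2M$, and a Bob sow that passes his store ends to the left of $-M$. This gives item~1. Alice's original piles lie at negative columns, so all her stones stay to the left of $M$ and all her piles aim to the left of $2M$. Thus she never adds to Bob's row, and item~2 follows. Item~3 holds because a target lies in the arena and has at least $\Pi>2R$ stones, so that its last stone falls opposite an empty pit.
\end{proof}

In such a play only Bob can earn a bonus, and only by a move from his home, which affects nothing that we track. We leave bonus-earning moves out of all counts. Alice's first move is \emph{round $0$}, and for $t\ge1$ \emph{round $t$} consists of Bob's move $t$ and Alice's reply. Within the arena, a move adds stones only to the mover's pits, at most one to each. Hence, after a player has made $t$ moves, each of that player's residue piles has at most $t$ stones.

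\begin{lemma}[Collection]
\label{lem:collection}
Suppose that in the home of a player $P$ the opponent has no stones, and no pile of $P$ would sow beyond $P$'s store. Then $P$ can ensure that all stones now in that home end in $P$'s store.
\end{lemma}
\begin{proof}
While $P$ has a pile there, $P$ fires the one nearest the store. The pits that it enters were empty and receive one stone each, so the hypotheses persist. An opposing sow starts outside this home and moves away from it, and it would need more than $M$ stones to come back. So the stones leave the home only for $P$'s store, and any that remain when the game stops go there too.
\end{proof}

\begin{lemma}[Score]
\label{lem:score}
\leavevmode
\begin{enumerate}
\item If Bob captures a pending target while both rows of his home are as in the initial position, then he can force a win.
\item Suppose Alice has fired only original piles and no pending target has been captured. If all targets are saved, or if the game has ended, then Alice wins.
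\end{enumerate}
\end{lemma}
\begin{proof}
By the formula for $M$, any $p(\Pi-2R)$ stones are a strict majority. In item~1, Bob collects the padding by Lemma~\ref{lem:collection} and finishes with at least $p\Pi$ stones. In item~2, each save has added at least $\Pi-2R$ stones to Alice's home or store. If the game has ended, she receives these stones and all pending targets. Otherwise all $p$ targets are saved, and she collects her home by Lemma~\ref{lem:collection}, which applies by Lemma~\ref{lem:isolation}(2).
\end{proof}

\subsection{Intended play}

Alice \emph{shoots} in round $t<T$ if she captures timer $t$ by firing a weapon of round $t$ or, for $t\ge n$, a record of $\varphi_t$. A shot from $w_i^\epsilon$ \emph{assigns} the value $\epsilon_i=\epsilon$ to $x_i$.

\begin{lemma}[Shots]
\label{lem:shots}
Let $t<T$, and suppose Alice has shot in every round before $t$. Then the following hold in round $t$ until she moves.
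\begin{enumerate}
\item Her pit at $b_t$ is empty, and every uncaptured weapon of round $t$ aims at $b_t$. Any other Alice pile in the arena that aims at $b_t$ is a record of $\varphi_t$.
\item If $t\ge n$ and she has fired no record, then an uncaptured record of $\varphi_t$ aims at $b_t$ exactly when its literal is true under the assigned values.
\item If $t=T-1$ and she has fired a record, then no record of $\varphi_t$ aims at $b_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every earlier shot started to the right of the weapons of round $t$ and ended at a column at most $b_t-S$. So these weapons have their initial aims, and her pit at $b_t$ is empty. Her residue lies at columns at most $b_t-S$ and has fewer than $T$ stones per pile, so it falls short of $b_t$. A weapon or record of a round $s\ne t$ aims within $T$ of $b_s$, and a target aims beyond the arena. This proves item~1.

Consider a record of $x_i$ in $\varphi_t$. The shots before round $i$ start to its right. The shot of round $i$ crosses it exactly when $\epsilon_i=1$. Each of the $t-i-1$ later shots crosses it if that shot uses a weapon. So if no record has been fired, its aim is
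\[
 b_t-(t-i-1)-\delta+\epsilon_i+(t-i-1)=b_t+\epsilon_i-\delta,
\]
which proves item~2. The only record of $\varphi_{T-1}$ has $\delta=1$ and lies to the left of all other records, so a shot from another record misses it. Its aim is then at most $b_{T-1}+\epsilon_{n-1}-2<b_{T-1}$, which proves item~3.
\end{proof}

\section{Deadlines}
\label{sec:deadlines}

This section shows when Alice can win by saves alone. Throughout it she fires only original piles, so Lemma~\ref{lem:isolation} applies.

\begin{definition}[Slack]
The \emph{slack} $\sigma(z)$ of a pending target $z$ is the least value of $e-z$ over all aims $e\ge z$ of Bob's piles. We put $\sigma(z)=\infty$ if there is no such aim or if $z$ is covered.
\end{definition}

Bob can capture $z$ exactly when $\sigma(z)=0$. A save leaves the slacks of the other targets unchanged, since it does not change Bob's row.

\begin{lemma}[Single moves]
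\label{lem:single}
Suppose $\sigma(z)\ge1$ and Bob fires a pile at a column $x\ne z$. Then $\sigma(z)$ falls by at most one, and it does not change if $x<z$.
\end{lemma}
\begin{proof}
If $x<z$, the move changes Bob's row only to the left of $z$. If $z$ is covered, it stays covered. Otherwise $x>z$ and the fired pile aims at some $e\ne z$. If $e<z$, the sow crosses $z$ and covers it. If $e>z$, the aim of each surviving pile falls by at most one, and each new pile is a single stone with aim at least $e-1$.
\end{proof}

\begin{lemma}[Escape]
\label{lem:escape}
Suppose Alice is to move in a round $t\le T$, she has shot in all earlier rounds, and all targets are pending. If the targets can be listed as $z_0,z_1,\dots$ with $\sigma(z_j)\ge j$ for all $j$, then Alice wins.
\end{lemma}
\begin{proof}
Alice keeps such a list of the pending targets and always saves its first entry $z_0$. She finishes before round $T+p<2p$, so Bob's residue piles have at most $2p$ stones throughout. After her save every pending target has slack at least one, so Bob's next move captures none of them. By Lemma~\ref{lem:score}(2), it suffices to find a new list after that move. Let $x$ be the column that he fires.

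If $x$ is not a pending target, then $z_1,z_2,\dots$ is a valid list by Lemma~\ref{lem:single}.

Otherwise Bob has fired the residue covering a pending target $x$. We claim that every other pending target $z_j$ still has slack at least $j$. Distinct targets are adjacent or at least $S-1$ apart, so there are three cases.
\begin{itemize}
\item If $z_j>x$, its slack is unchanged by Lemma~\ref{lem:single}.
\item If $z_j=x-1$, Bob's first stone falls in column $z_j$ without capturing, so $z_j$ is covered.
\item If $z_j\le x-S+1$, note that Bob's row changes only in $[x-2p,x]$. The piles there are residue, and their aims are at least $x-4p\ge z_j+p>z_j+j$.
\end{itemize}
Now take the list $z_1,z_2,\dots$ and move $x$ to the front. Every other $z_j$ gets an index at most $j$, so the new list is valid.
\end{proof}

\section{Bob's strategy for false formulas}
\label{sec:false}

\begin{theorem}[False formulas]
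\label{thm:false}
If the formula is false, Bob wins the position of Section~\ref{sec:pieces}.
\end{theorem}
\begin{proof}
Fix a winning strategy $\beta$ of the universal player. Bob captures a pending target as soon as he can. Until then, he chooses his move $t$, for $1\le t\le T$, as follows.
\begin{enumerate}
\item[(a)] If Alice has shot in every round so far, $t<n$, and $x_t$ is universal, he fires the selector of $w_t^{1-\epsilon}$, where $\epsilon$ is the value that $\beta$ chooses.
\item[(b)] If Alice has shot in every round so far, $n\le t<T$, and no record of $\varphi_t$ aims at $b_t$, he fires the challenger.
\item[(c)] In all other cases he fires one of his $T$ clocks.
\end{enumerate}

\emph{Bob's moves.} A clock lands in $(-T,0]$. A pile fired by rule~(a) or~(b) has been crossed by each of Bob's $t-1$ earlier moves, since those were clocks or selectors of earlier variables. It therefore aims at $w_t^{1-\epsilon}$ or $w_t$, respectively. The earlier sows all ended to the right of that column, so it is not covered, and the weapon is captured. After rule~(b) Alice cannot shoot, so that rule applies at most once.

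Each of these moves crosses all timers and ends in $(a_0,0]$. Hence, when Alice moves in a round $t\le T$,
\begin{equation}
\label{eq:timers}
 \text{no target is covered, and each uncaptured timer $s$ aims at $a_s+s-t$.}
\end{equation}

\emph{Alice's forced moves.} We show by induction that, unless she loses at once, Alice either shoots or saves $a_t$ in each round $t<T$, and that she never shoots after a save. In round $t$ the target $a_t$ is still pending, and timer $t$ aims at it by~\eqref{eq:timers}. By Lemma~\ref{lem:isolation}, Alice can neither earn a bonus nor add a stone to Bob's row. So unless she saves $a_t$ or captures timer $t$, Bob captures $a_t$. His home is untouched, and he wins by Lemma~\ref{lem:score}(1).

Before her first save, a capture of timer $t$ is a shot by Lemma~\ref{lem:shots}(1). Her first save puts a stone opposite every timer. Further saves and Bob's clocks do not remove these stones, so from then on she cannot capture a timer. This completes the induction.

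\emph{Alice cannot shoot in every round before $T$.} Suppose she does. Then rule~(b) never applies, so in each round $t$ with $n\le t<T$ some record of $\varphi_t$ aims at $b_t$. By rule~(a) the assigned values follow $\beta$, so some clause $\varphi_t$ is false. By Lemma~\ref{lem:shots}(2), Alice fired a record before round $t$. But then, by Lemma~\ref{lem:shots}(3), no record of $\varphi_{T-1}$ aims at $b_{T-1}$ in round $T-1$, a contradiction.

\emph{The double attack.} It follows that Alice saves in round $T-1$, and timer $T-1$ survives. In round $T$, by~\eqref{eq:timers}, this timer aims at $a'$ and timer $T$ aims at $a_T$. Both targets are pending and uncovered. Alice cannot capture a timer, and she can save only one target. Bob then captures a pending target and wins by Lemma~\ref{lem:score}(1).
\end{proof}

\section{Alice's strategy for true formulas}
\label{sec:true}

Call a Bob move \emph{regular} if it adds a stone to timer $T$. Alice will shoot as long as Bob's moves are regular, and then escape.

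\begin{lemma}[Regular moves]
\label{lem:regular}
Let $t<T$. Suppose Alice has shot in every round before $t$ and Bob's first $t$ moves are regular. Then the following hold after these moves.
\begin{enumerate}
\item Bob has fired no timer, and no target is covered. Each of his piles in the arena, other than a timer, aims to the right of $a_0+p$.
\item Bob has captured no target, no record, and at most one of the weapons $w_n,\dots,w_{T-1}$.
\item If $t<n$, he has captured at most one weapon of round $t$, and none if $x_t$ is existential.
\end{enumerate}
\end{lemma}
\begin{proof}
A regular move starts to the right of $b_T$, so it fires no timer. Before Bob's move $s\le t$, each of his piles has gained at most $s-1$ stones. This leaves three possibilities for that move.
\begin{itemize}
\item A clock, or residue to the right of $b_T$, lands to the right of $-T$, where Alice has no original pile.
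\item The selector of $w_i^\epsilon$ lands in $[w_i^\epsilon+i-s,\;w_i^\epsilon+i-1]$. The records of $x_i$ lie in $[w_i^1+n,\;w_i^1+T)$, so the only original pile that it can capture is its own weapon, and only if $s\ge i$.
\item The challenger lands in $[-(2n+1)S-T,\;-(2n+1)S)$. The only original piles there are $w_n,\dots,w_{T-1}$, and the challenger can be fired only once.
\end{itemize}
This gives item~2. It also gives item~3, because a weapon of round $t<n$ can so far have been captured only by its selector and only on move $t$.

All these sows end at or to the right of $-(2n+1)S-T=a_0+S-T$, so no target is covered. The aims of the unfired clocks, selectors and challenger obey the same bound. Bob's residue piles have fewer than $T$ stones, so they aim to the right of $a_0+S-2T>a_0+p$.
\end{proof}

\begin{theorem}[True formulas]
\label{thm:true}
If the formula is true, Alice wins the position of Section~\ref{sec:pieces}.
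\end{theorem}
\begin{proof}
Fix a winning strategy $\alpha$ of the existential player. Alice will fire only original piles and lose no pending target, so by Lemma~\ref{lem:score}(2) an early end of the game is a win for her.

\emph{Shooting.} In a round $t<T$, if all of Bob's moves so far have been regular, Alice shoots as follows. Lemmas~\ref{lem:shots} and~\ref{lem:regular} show that each of these shots is available.
\begin{itemize}
\item If $t<n$ and $x_t$ is existential, both weapons are present, and she assigns the value chosen by $\alpha$.
\item If $t<n$ and $x_t$ is universal, she fires any remaining weapon of round $t$ and regards its value as the choice of the universal player.
\item If $t\ge n$, she fires $w_t$ if it is present. If not, it is the only one of $w_n,\dots,w_{T-1}$ that Bob has captured, so she has not yet fired a record. The assigned values follow $\alpha$, so $\varphi_t$ has a true literal, and she fires the record of that literal.
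\end{itemize}

\emph{The slacks.} Let $1\le t\le T$, and suppose Bob's first $t-1$ moves were regular. Consider the position before his move $t$. Timers $0,\dots,t-1$ have been captured, and each timer $s\ge t$ aims into $[a_s+s-t+1,\;a_s+s]$. Say that timer $s$ \emph{belongs to} $a_s$, and that timer $T-1$ also belongs to $a'$. By Lemma~\ref{lem:regular}(1) and the spacing of the targets, a Bob pile that does not belong to a target $z$ aims either to the left of $z$ or to the right of $z+p$. Therefore
\begin{equation}
\label{eq:slacks}
\begin{gathered}
 \sigma(a_s)\ge s-t+1\quad(t\le s\le T),\qquad \sigma(a')\ge T-t+1,\\
 \sigma(z)>p\quad\text{if the timer of $z$ has been captured.}
\end{gathered}
\end{equation}
All slacks are positive, so Bob's move $t$ captures no target. No target is covered, so he does not fire from a target column, and by Lemma~\ref{lem:single} each slack falls by at most one. If $t<T$ and the move is regular, Alice shoots again.

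\emph{Escaping.} Otherwise one of the following two cases holds, and in each we give a list for Lemma~\ref{lem:escape}.

Suppose first that $t=T$ or that Bob has fired timer $T$. Then every target other than $a_T$ has slack at least $p$. For $t=T$ this follows from~\eqref{eq:slacks}. If timer $T$ was fired, it landed at a column at most $a_T+T<a'$ and covered all these targets. So any list that starts with $a_T$ is valid.

Suppose instead that $t<T$ and that Bob has neither fired timer $T$ nor added a stone to it. That timer keeps its aim. Every other Bob pile in the arena had aim at least $a_{T-1}=a_T+S$, so every pile in the arena that the move changes or creates has aim at least $a_T+S-1$. Thus $\sigma(a_T)\ge T-t+1$ still holds. With the other bounds of~\eqref{eq:slacks} lowered by one, we get the valid list
\[
\begin{array}{l|ccccccccc}
 \text{target} & a_t & a_{t+1} & \cdots & a_{T-1} & a' & a_T & a_0 & \cdots & a_{t-1}\\
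 \hline
 \text{slack at least} & 0 & 1 & \cdots & T-t-1 & T-t & T-t+1 & p & \cdots & p
\end{array}
\]
In both cases Alice wins by Lemma~\ref{lem:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:membership} gives membership. The position of Section~\ref{sec:pieces} is computed from the formula in polynomial time, has empty stores and Alice to move, and does not depend on the rule set. By Theorems~\ref{thm:false} and~\ref{thm:true}, under each of the four rule sets Alice wins it exactly when the formula is true.
\end{proof}

\section{Consequences and open questions}

As observed in~\cite{DM}, Theorem~\ref{thm:main} implies $\PSPACE$-hardness for binary counts as well. Our proof does not settle the questions raised there: whether the binary problem is in $\PSPACE$, and how hard uniform openings, Kalah without captures, and Oware are. The version without captures seems to need a different method, since every threat in our reduction is a threat to capture.

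\section*{AI disclosure}
This paper was written by Claude, an AI model made by Anthropic. The proofs have not been checked by a proof assistant or by simulation.

\end{document}
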